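# Competition among Noisy Certifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competition is the usual remedy for certifiers who charge much and reveal little. This paper shows that the remedy fails when investors process ratings imperfectly. A privately informed firm may buy any set of ratings from $n$ certifiers who compete in fees and precision. Investors miss the content of the ratings with a probability that declines toward $r_\infty$ as ratings accumulate. If firm value is normal with standard deviation $\sigma$ and $r_\infty>0$, total fees are at least $(1-o(1))\,r_\infty\sigma\sqrt{n/8}$ in every equilibrium satisfying the D1 criterion, and the constant is sharp. For a general distribution, total fees converge to the share $r_\infty$ of the gap between the mean and the lowest value. The lower bounds also hold in threshold equilibria under additive noise.

## 1. Introduction

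Firms often pay several agencies to assess the same facts. A bond may carry three credit ratings, and a sustainability report may come with a list of labels and assurances. Investors easily see how many were bought, but extracting their content takes attention (Blankespoor, deHaan and Marinovic 2020). This paper asks whether adding agencies makes certification cheaper.

The benchmark answer is that it does. In Lizzeri (1999), a monopolist captures much of the surplus while revealing little, whereas competition can produce full revelation. Bertomeu, Cheynel and Hu (2026), hereafter BCH, show that processing noise lets a single certifier sell costly and widely adopted ratings. They also observe that, if firms are conjectured to buy either all ratings or none, ratings become complements and competition need not lower their price. They leave the full strategic model open.

I solve that model for a large number of certifiers. Each certifier chooses a fee and a precision, possibly at random, and the firm buys any subset of the ratings. There are two main results.

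First, under a normal prior, total spending on ratings grows without bound in *every* equilibrium. When precision is exogenous and the friction is inattention, spending in the cheapest equilibrium is asymptotic to
$$r_\infty\,\sigma\sqrt{n/8},$$
where $r_\infty$ is the processing failure that no amount of certification removes (Proposition 2). The monopolist of BCH earns an amount of order $\sigma$ in the least-cost equilibrium.

Second, for any prior with a bounded density, total fees converge to $r_\infty$ times the gap between the mean and the lowest value (Proposition 3). When that gap is finite, competition eliminates certification rents if and only if $r_\infty=0$.

Two forces explain the formula. Suppose a rating costs about $r_\infty h$. Firms then sort by the number of ratings they buy into classes of width about $h$, because a much wider class would unravel. The bottom class must be equally homogeneous, which places it about $\sigma^2/h$ below the mean. The typical firm pays $r_\infty\sigma^2/h$ to climb from there, so low fees mean high spending. On the other hand, a certifier who charges $r_\infty\gamma$ is refused by at most a fraction $2\gamma/h$ of each class, and so can earn $r_\infty h/8$. Total fees are thus at least the larger of $r_\infty\sigma^2/h$ and $nr_\infty h/8$. The proof turns this reasoning into an inequality that holds for arbitrary offers, mixed strategies and any selection among continuation equilibria.

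Like BCH, I study threshold equilibria. Under inattention, these are exactly the equilibria that satisfy the D1 criterion of Banks and Sobel (1987) and Cho and Kreps (1987). Under additive noise, the threshold form is a substantive restriction, discussed in Section 5.2.

The analysis relates to three literatures. The first studies the revenue that a single intermediary can guarantee across equilibria (Ali, Haghpanah, Lin and Siegel 2022). Gan and Li (2025) show how a platform destabilizes low disclosure by selling it in small increments, and Haghpanah, Lin and Siegel (2026) study tests made up of several signals. Small increments matter here too, but they arise from the uncoordinated offers of rivals.

The second literature finds that competition among raters can be harmful through rating shopping (Skreta and Veldkamp 2009; Bolton, Freixas and Shapiro 2012) or reputational incentives (Bouvard and Levy 2018). Here ratings are honest, purchases are public, and investors are Bayesian.

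The third is signalling. Stahl and Strausz (2017) emphasize that buying certification is itself a signal. The effect of D1 under single crossing is due to Cho and Sobel (1990) and Ramey (1996), and the limit in Proposition 3 is the cost of a separating outcome in the sense of Riley (1979). In those papers on D1 and separation, signalling costs are given. The contribution here is to derive them from price competition.

## 2. The Model

A firm privately observes its value $v$. The distribution $F$ of $v$ has a finite mean $\mu$ and a density $f\le\bar f<\infty$. The density is positive on an interval $(\underline v,\overline v)$, possibly unbounded, and zero elsewhere.

Each certifier $i=1,\dots,n$ simultaneously posts a precision $w_i\in\Omega$ and a fee $c_i\ge0$. The set $\Omega\subset(0,1]$ is compact and contains $1$, so $\Omega=\{1\}$ is the case of exogenous precision. Ratings cost nothing to produce. The firm then buys a bundle $S\subseteq\{1,\dots,n\}$, with precision $w_S=\sum_{i\in S}w_i$ and cost $c_S=\sum_{i\in S}c_i$.

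Investors observe the offers and $S$, and form a belief $\beta_S$ with mean $m_S$. With probability $1-r(w_S)$, they then process the ratings fully and learn $v$. Otherwise they see only a signal $x$, which has a strictly positive density given $v$ and $S$, and price the firm at the posterior mean $P_S(x)$. The function $r$ is positive, continuous and nonincreasing, with $r(0)=1$ and limit $r_\infty\ge0$. The firm's expected payoff is
$$u_S(v)=(1-r(w_S))\,v+r(w_S)\,\mathbb E[P_S(x)\mid v]-c_S .$$

There are two leading cases.

- **Inattention.** The function $r$ is strictly decreasing and $x$ is uninformative, so $P_S=m_S$. One may also read $r$ as the share of investors who notice the ratings without studying them, in the spirit of Hirshleifer and Teoh (2003) and Bertomeu, Hu and Liu (2023).
- **Additive noise.** As in BCH, $r\equiv1$ and $x=v+\varepsilon$, with $\varepsilon\sim N(0,s^2/w_S)$.

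**Definition 1.** Given the offers, a *threshold equilibrium* is a possibly mixed strategy for the firm and beliefs on $[\underline v,\overline v]$, infinite endpoints included, such that:

(i) the firm buys only bundles that maximize $u_S(v)$, and $\beta_S$ follows Bayes' rule whenever $S$ is *in use*, that is, bought with positive probability;

(ii) if $w_S<w_T$, the support of $\beta_S$ lies weakly below that of $\beta_T$.

Condition (ii) says that better firms buy more precision, and that investors read unexpected bundles in the same way.

**Definition 2.** A *market equilibrium* consists of a public lottery over threshold equilibria after each profile of offers, with expected profits measurable in the offers, and a possibly mixed Nash equilibrium of the resulting game among certifiers. Its expected total fees are denoted $\Pi_n$.

If a rating of precision one always revealed $v$, it would be an equilibrium for any $n\ge2$ certifiers all to offer it for free.

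## 3. Demand for Ratings

### 3.1 Threshold Equilibria

Under inattention, each value has a break-even belief $m_T$ above which it would deviate to an unused bundle $T$. The D1 criterion attributes $T$ to the values with the lowest break-even belief. If the infimum is approached only at an infinite endpoint, the belief is placed there.

**Proposition 1.** *Under inattention:*

*(i) the threshold equilibria are exactly the perfect Bayesian equilibria that satisfy D1;*

*(ii) a threshold equilibrium exists after every profile of offers;*

*(iii) if the support of $F$ is bounded, a market equilibrium exists for every $n$.*

### 3.2 Incentives to Add and Drop Ratings

Return to the general model and fix a threshold equilibrium. Let $W$ be the precision bought and let $\tau(w)=F^{-1}(\Pr(W<w))$, with $F^{-1}(0)=\underline v$ and $F^{-1}(1)=\overline v$. Firms above $\tau(w)$ buy precision at least $w$, and firms below it buy less. Define
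$$L(t)=\mathbb E[v\mid v\le t],\qquad \Lambda(e)=\sup\{L(t):t>\underline v,\ t-L(t)\le e\},$$
with $\sup\emptyset=\underline v$. Thus $\Lambda(e)$ is the best valuation of a bottom pool whose mean is within $e$ of its top. Since $t-L(t)$ is bounded away from zero on $[t_0,\infty)$ for each $t_0>\underline v$, we have $\Lambda(e)\to\underline v$ as $e\to0$.

**Lemma 1.** *(i) For every bundle $S$ in use and every bundle $T$,*
$$r(w_T)\,[\tau(w_T)-m_S]\le c_T-c_S. \tag{1}$$
*(ii) Among the bundles in use, there is one of lowest precision, $S_0$, such that $m_{S_0}\le\mu$, and $m_{S_0}\le\Lambda(e)$ whenever some $j\notin S_0$ has $c_j\le e\,r(w_{S_0}+w_j)$.*

For an integer $k\ge0$, let *class $k$* be the firms with $W\in[k,k+1)$. If this class has positive mass, call $\tau(k+1)$ its *ceiling*. A firm that adds a rating of precision one is believed to lie above its ceiling. It therefore declines a cheap rating only if it is already valued near that ceiling.

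**Lemma 2.** *Suppose certifier $i$ offers $(1,c)$, and let $\gamma>0$ satisfy $\gamma\ge c/r(\min\{k+2,n\})$. Let $\nu_k$ be the measure of values in class $k$ that do not buy from $i$, and $|\nu_k|$ its mass. Then*
$$\int(\tau(k+1)-v)\,d\nu_k\le\gamma|\nu_k|,\qquad |\nu_k|\le\int\Big(2-\frac{\tau(k+1)-v}{\gamma}\Big)^{+}d\nu_k\le2\gamma\bar f. \tag{2}$$

A cheap certifier can thus be shunned only if the ceilings are crowded together. Crowding, in turn, requires a long supply of cheap ratings.

**Lemma 3.** *Suppose an interval $[a,a+\ell]$, with $\ell>0$, contains at least $p+M+2$ ceilings, where $p,M\ge1$ are integers. Then there are a bundle $T$ and a positive number $\rho\in[r_\infty,r(p)]$ such that*
$$c_j\le\rho\ell/M\ \text{ for all }j\in T,\qquad c_T\ge\rho\,[a-\Lambda(\ell/M)].$$

The conclusion of Lemma 3 concerns only the offers. It therefore carries information from one continuation equilibrium to any other.

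**Lemma 4.** *Suppose $r_\infty>0$ and the hypothesis of Lemma 3 holds. Put $e=r(p)\ell/(r_\infty M)$. After any change in the offer of one certifier, total fees in every threshold equilibrium are at least*
$$r_\infty\big[\mathbb E\min\{v,a\}-(\mu-a)^+-\Lambda(e)-3e\big]. \tag{3}$$

This is the central step. If some continuation can punish a certifier for undercutting, then the firm already pays heavily when that certifier does not undercut.

## 4. Competition

### 4.1 Normal Values

**Proposition 2.** *Let $v\sim N(0,\sigma^2)$ and $r_\infty>0$.*

*(i) For every $\Omega$ and every specification of the signal $x$, all market equilibria satisfy*
$$\Pi_n\ge(1-o(1))\,r_\infty\sigma\sqrt{n/8},$$
*where the $o(1)$ term depends only on $n$ and the function $r$.*

*(ii) Under inattention with $\Omega=\{1\}$, for all large $n$ there is a market equilibrium with pure offers in which*
$$\Pi_n=(1+o(1))\,r_\infty\sigma\sqrt{n/8}.$$

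Part (i) covers the equilibrium that the firm likes best, and it holds however small $r_\infty>0$ may be. Letting certifiers compete in precision does not help. Part (ii) identifies the least equilibrium cost to first order.

In the equilibrium of part (ii), each rating costs about $r_\infty\sigma\sqrt{8/n}$ and the typical firm buys about $n/8$ of them. Entry drives the price of a rating to zero, but the quantity bought rises faster than the price falls.

### 4.2 General Distributions

**Proposition 3.** *Suppose $r_\infty>0$ or $\underline v>-\infty$. Along any sequence of market equilibria with $n\to\infty$,*
$$\Pi_n\to r_\infty\,(\mu-\underline v).$$
*In particular, $\Pi_n\to\infty$ if $r_\infty>0$ and $\underline v=-\infty$.*

A firm can always obtain $\underline v$ by buying nothing, so $\mu-\underline v$ is the most that any certification industry could collect. Many competitors collect exactly the share $r_\infty$ of it, whichever equilibrium is played. When $r\equiv1$, they collect all of it.

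## 5. Discussion and Extensions

### 5.1 A Fixed Number of Certifiers

The preceding results are asymptotic. With a weaker constant, there is a bound for every $n$.

**Proposition 4.** *Suppose $f$ is unimodal. Fix $a\in(\underline v,\overline v)$ and let $e_n=\inf\{e>0:ne+\Lambda(e)\ge a\}$, which is positive. Each certifier has an offer that earns at least*
$$\frac{r(n)\,(1-F(a))^2}{8/e_n+24\bar f}$$
*against all rival offers and in every threshold equilibrium. For a normal prior, it follows that $\Pi_n\ge r(n)\,\sigma\sqrt n/80$ for all $n$.*

Zero fees are therefore never an equilibrium. The lower tail governs the rate of growth. For a Laplace prior, $t-L(t)$ is bounded away from zero, so total fees grow at least linearly in $n$ when $r_\infty>0$.

### 5.2 Additive Noise

The lower bounds apply to the technology of BCH for every $s>0$, with two qualifications. First, I have not proved existence of a market equilibrium or sharpness of the constant in that case. Existence is immediate if $\underline v=-\infty$ and fees are subject to a fixed positive cap: all certifiers charge the cap, all firms buy every rating, and any other bundle is valued at $-\infty$. Propositions 2(i) and 3 remain valid under a cap, because their proofs use only deviations to small fees.

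Second, noisy grades can break single crossing (Daley and Green 2014), and Definition 1(ii) then does more than D1. Take a normal prior and $n\ge2$. Suppose all rivals of $i$ offer $(1,0)$ and every firm buys exactly their ratings. Let the belief after the full bundle be normal, with variance $\sigma^2(n-1)/(n-1+w_i)$. The two bundles then yield affine payoffs with the same slope, so a suitable mean makes every firm indifferent about buying from $i$. With skeptical beliefs after other bundles, this sustains zero fees.

## 6. Empirical Implications

The model separates the fee per rating from spending per firm. In the equilibrium of Proposition 2(ii), the former falls like $n^{-1/2}$ and the latter rises like $n^{1/2}$. Their product stays near $(r_\infty\sigma)^2$. Evidence that entry lowers fees therefore does not show that certification has become cheaper.

Spending in that equilibrium is proportional to fundamental volatility and to the processing friction. In a crowded market, such as that for sustainability labels, making ratings easier to process can reduce spending when admitting more raters does not.

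## 7. Conclusion

When investors may miss the content of ratings, the number of ratings becomes a signal, and each entrant sells one more step on which to signal. With normal values, the least equilibrium cost of this process grows like the square root of the number of certifiers. With values bounded below, certifiers end up with a share of the surplus equal to the irreducible processing friction. Competition under additive noise, without the threshold restriction, remains a question for future work.

## Appendix

Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\lambda=\phi/(1-\Phi)$, and $g(t)=t-L(t)$. The function $\lambda$ is convex with $0<\lambda'<1$ (Sampford 1953), and $\lambda'(0)=2/\pi$. For $z>0$, $\lambda(z)-z<1/z$, and the two sides are asymptotically equal. Hence, for a standard normal prior, $g$ is increasing, $g(t)\sim1/|t|$ as $t\to-\infty$, and
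$$g(t)\,|L(t)|=\lambda'(-t),\qquad e\,\Lambda(e)\to-1\ \text{ as }e\to0. \tag{4}$$

Two auxiliary results are needed.

**Lemma 5.** *Under inattention with $\underline v>-\infty$, the game in which the firm must choose from a given nonempty family of bundles has a threshold equilibrium.*

**Proof of Lemma 5.** Let $\omega_0<\dots<\omega_M$ be the precisions in the family, and let $S_k$ be a cheapest bundle of precision $\omega_k$. The case $M=0$ is trivial. Put $B=\overline v$ if this is finite, and otherwise take $B>\mu+c_{S_M}/r(\omega_M)$.

Given $\underline v=t_0\le t_1\le\dots\le t_M\le B$ and $t_{M+1}=\overline v$, let the belief after any bundle of precision $\omega_k$ be the prior conditioned on $[t_k,t_{k+1}]$, a point mass if the interval is degenerate. Its mean $m_k$ is continuous in $t$. On the real line, the function $\max_{j\ge k}u_{S_j}-\max_{j<k}u_{S_j}$ is increasing, with slope bounded away from zero. Its zero $z_k$ is continuous in $t$ and nondecreasing in $k$. With $z_0=-\infty$ and $z_{M+1}=\infty$, the bundle $S_k$ is optimal between $z_k$ and $z_{k+1}$.

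By Brouwer's theorem, some $t$ equals the projection of $z$ on $[\underline v,B]^M$. This gives an equilibrium unless $\overline v=\infty$ and $t_M=B$. In that case, the lowest nondegenerate interval has index $k<M$ and mean $m_k\le\mu$, and the value $m_k$ finds $S_k$ optimal. But this value obtains at most $m_k$ from $S_k$, and at least $m_k+r(\omega_M)(B-\mu)-c_{S_M}>m_k$ from $S_M$, a contradiction. ∎

**Lemma 6.** *A population with mean $m$ can be divided into two groups with any prescribed means $m'<m<m''$, provided that $m''-m'\le\mathbb E(v-m)^+$.*

**Proof of Lemma 6.** Let $\alpha=(m-m')/(m''-m')$ and $\kappa=\alpha(1-\alpha)(m''-m')/\mathbb E(v-m)^+$. Assign $v$ to the upper group with probability $\alpha+\kappa[\mathbf 1\{v>m\}-\Pr(v>m)]$. This lies in $[0,1]$ because $\kappa\le\alpha(1-\alpha)$. The upper group has mass $\alpha$ and mean $m+\kappa\,\mathbb E(v-m)^+/\alpha=m''$, so the lower group has mean $m'$. ∎

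**Proof of Proposition 1.** (i) In any perfect Bayesian equilibrium, $u_T-u_S$ is strictly increasing when $w_T>w_S$ and both bundles are in use. So $W$ is nondecreasing in $v$, and $K(v)=v-\max_Su_S(v)$ has slope $r(W(v))$. The break-even belief for an unused bundle $T$ is $v+(c_T-K(v))/r(w_T)$. Its slope, $1-r(W(v))/r(w_T)$, has the sign of $W(v)-w_T$. Its minimizers therefore form the interval
$$\big[F^{-1}(\Pr(W<w_T)),\ F^{-1}(\Pr(W\le w_T))\big].$$
Beliefs are supported on these intervals exactly when Definition 1(ii) holds.

(ii) If $\underline v>-\infty$, apply Lemma 5. Otherwise, let all firms buy every rating, with belief $-\infty$ after other bundles.

(iii) Simon and Zame (1990) prove the following. Suppose finitely many players have compact metric strategy sets, and a bounded, upper hemicontinuous correspondence assigns a nonempty, compact, convex set of payoff vectors to each strategy profile. Then some measurable selection from it defines a game with a mixed equilibrium.

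A fee above $\overline v-\underline v$ never sells, so fees can be confined to a compact interval that includes such a fee. Assign to each profile the convex hull of its threshold equilibrium profit vectors. It remains to show that these vectors have a closed graph.

Describe an equilibrium by purchase probabilities $\alpha_S(v)$, means $m_S$, and the convex hulls of the supports of the beliefs. Along convergent offers, pass to a subsequence on which the means and hull endpoints converge and each $\alpha_S$ converges weakly in $L^2(F)$. Payoffs then converge uniformly. The conditions
$$\int\alpha_S\,(v-m_S)\,dF=0,\qquad\int\alpha_S\,(\max_Tu_T-u_S)\,dF=0$$
pass to the limit, as do profits and the vanishing of $\alpha_S$ outside its hull. If $w_S<w_T$ in the limit, the same holds eventually along the sequence, so the limiting hulls are ordered. With a point mass at $m_S$ after each unused bundle, the limit is a threshold equilibrium. ∎

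**Proof of Lemma 1.** (i) By iterated expectations, the buyers of $S$ obtain $m_S-c_S$ on average. Definition 1(ii) gives $P_T\ge\tau(w_T)$. By switching to $T$, they would therefore obtain on average at least $(1-r(w_T))m_S+r(w_T)\tau(w_T)-c_T$. This yields (1).

(ii) The firms that buy the lowest precision are those below some $t\le\overline v$. One of their bundles $S_0$ has $m_{S_0}\le L(t)\le\mu$. For $T=S_0\cup\{j\}$ we have $\tau(w_T)\ge t$, so (1) gives $t-L(t)\le t-m_{S_0}\le e$. Hence $L(t)\le\Lambda(e)$. ∎

**Proof of Lemma 2.** Let $S\not\ni i$ be in use in class $k$. The precision of $T=S\cup\{i\}$ lies between $k+1$ and $\min\{k+2,n\}$, so (1) gives $\tau(k+1)-m_S\le\gamma$. Weighting by the probabilities of these bundles and summing gives the first inequality. That inequality can be rewritten as $|\nu_k|\le\int[2-(\tau(k+1)-v)/\gamma]\,d\nu_k$. The rest follows because $\nu_k$ has density at most $f$ and $\int_0^{2\gamma}(2-y/\gamma)\,dy=2\gamma$. ∎

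**Proof of Lemma 3.** Let the $p$-th lowest of these ceilings belong to class $k-1$. Then $k\ge p$ and $\tau(k)\ge a$. Put $\rho=r(k+1)$.

A bundle $S$ in use in the highest of these classes has $w_S\ge k+M+1$ and $m_S\le a+\ell$. Remove its $M$ most expensive ratings and call the remainder $T$. Then $w_T\ge k+1$, and (1) gives
$$c_S-c_T\le r(w_T)[m_S-\tau(w_T)]\le\rho\ell.$$
So each rating in $T$ costs at most $\rho\ell/M$.

The bundle $S_0$ of Lemma 1 has precision below $k$. Add to it ratings from $T\setminus S_0$, one at a time, until its precision first reaches $k$. Every bundle so formed has precision below $k+1$, and hence $r\ge\rho$. Lemma 1(ii), applied to the first addition, gives $m_{S_0}\le\Lambda(\ell/M)$. Inequality (1), applied to $S_0$ and the last bundle, gives $\rho(a-m_{S_0})\le c_T$. ∎

**Proof of Lemma 4.** Take the bundle from Lemma 3, delete the certifier whose offer changes if it is present, and call the result $T$. Since $e\ge\ell/M$ and fees are nonnegative,
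$$c_j\le r_\infty e\ \text{ for }j\in T,\qquad c_T\ge r_\infty[a-\Lambda(e)-e].$$
Consider any threshold equilibrium after the change, with its bundle $S_0$ from Lemma 1. Put $z=\Lambda(e)+(\mu-a)^++e$. If $T\subseteq S_0$, then $m_{S_0}-c_{S_0}/r_\infty\le\mu-c_T/r_\infty\le z$. Otherwise $m_{S_0}\le\Lambda(e)$. In both cases $m_{S_0}-c_{S_0}/r_\infty\le z$.

Let a firm of value $v$ buy $S$. If $T\subseteq S$, it pays at least $c_T\ge r_\infty(a-z)$. Otherwise, pick $j\in T\setminus S$. Almost surely, $\tau(w_S+w_j)\ge\max\{v,m_{S_0}\}$. Applying (1) to $S_0$ and $S\cup\{j\}$ gives
$$r_\infty(v-m_{S_0})\le c_S+r_\infty e-c_{S_0},$$
so $c_S\ge r_\infty(v-z-e)$. Almost every firm thus pays at least $r_\infty(\min\{v,a\}-z-e)$. Taking expectations gives (3). ∎

**Proof of Proposition 2(i).** Normalize $\sigma=1$ and fix $\eta>0$. Choose $B$ such that $\Phi(-B)+2[1-\Phi(B-1)]\le\eta$. Divide $[-B,B]$ into intervals $I$ of a common length $\ell\le1$, and let $\phi_I$ be the maximum of $\phi$ within distance $\ell$ of $I$. Take $\ell$ small enough that $\ell\sum_I\phi_I\le1+\eta$.

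We may assume $\Pi_n<\infty$. Some certifier $i$ earns at most $\Pi_n/n$. Let it deviate to $(1,r_\infty\gamma)$, where $\gamma=1/\sqrt{2n}$. Fix the rivals' offers and any continuation after the deviation. Let $D$ be the demand for $i$, and let $Q$ be the largest number of ceilings in one interval $I$.

Apply (2), with $2\gamma\le\ell$. Classes with ceilings below $-B$ contain a mass at most $\Phi(-B)$ of firms that refuse $i$. Classes with ceilings above $B$ contain at most $2[1-\Phi(B-1)]$. Each class with a ceiling in $I$ contains at most $2\gamma\phi_I$. Therefore
$$1-D\le\eta+2\gamma(1+\eta)\,Q/\ell. \tag{5}$$

Let $R$ be total fees in any continuation with the same rival offers and any offer by $i$. If $Q\ge n^{1/4}$, apply Lemma 4 with $p=\lceil\sqrt Q\rceil$ and $M=Q-p-2$. Then $e=(1+o(1))\ell/Q$, so (3) and (4) give $R\ge(1-o(1))\,r_\infty Q/\ell$, uniformly in $Q$. For large $n$ we thus have, in all cases,
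$$Q/\ell\le(1+\eta)R/r_\infty+n^{1/4}/\ell. \tag{6}$$

Substitute (6) into (5), and average over the equilibrium offers and lotteries. The deviation is unprofitable and $2\gamma^2=1/n$, so
$$\frac{\Pi_n}{n}\ge r_\infty\gamma\,\mathbb E D\ge r_\infty\gamma\,(1-\eta-o(1))-(1+\eta)^2\,\frac{\Pi_n}{n}.$$
Hence $[1+(1+\eta)^2]\,\Pi_n\ge(1-\eta-o(1))\,r_\infty\sqrt{n/2}$. Since $\eta$ is arbitrary, the claim follows. ∎

**Proof of Proposition 2(ii).** Normalize $\sigma=1$, fix $\eta\in(0,1/2)$, and set
$$h=\sqrt{8/n},\quad\delta=r_\infty h,\quad J=\lceil n^{1/4}\rceil,\quad b=(7-\eta)/h,\quad k_1=n-3J.$$
Let $2J$ *premium* certifiers charge $\delta(1+1/J)$, and let the remaining *ordinary* certifiers charge $\delta$.

After a deviation by several certifiers, or by one certifier to a fee at most $\delta/8$, let all firms buy every rating, as in the proof of Proposition 1(ii). I construct the continuation on the path and after a deviation by one certifier $i$ to a fee $c>\delta/8$. All estimates are for large $n$ and are uniform in $i$ and $c$.

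Put $C_k=(k-1)\delta+\min\{c,\delta\}$ after a deviation, and $C_k=k\delta$ on the path. For $J<k\le k_1$, this is the lowest cost of $k$ ratings. By including $j=0,\dots,J$ premium rivals, one obtains bundles of size $k$ with costs
$$k\delta+j\delta/J\ \text{ (without }i),\qquad(k-1)\delta+c+j\delta/J\ \text{ (with }i). \tag{7}$$

*Step 1: A sufficient condition.* Suppose $W(v)$ is nondecreasing, and beliefs satisfy Bayes' rule and Definition 1(ii). Let $K$ be continuous with slope $r(W(v))$. Then $K$ is concave, and $r(w_T)$ is a supergradient of $K$ at $m_T$ whenever $m_T$ is finite. Recall that $u_T(v)=v-c_T-r(w_T)(v-m_T)$. Suppose that
$$c_T\ge K(m_T)\text{ for all }T,\text{ with equality for bundles in use.} \tag{8}$$
Then $u_T(v)\le v-K(v)$, with equality for the bundles assigned to $v$. So (8) yields a threshold equilibrium, with total fees $\mathbb E K(v)$.

*Step 2: Values above $b$.* Apply Lemma 5 to the prior conditioned on $v\ge b$ and to the bundles of size at least $k_1$. Keep the resulting choices and beliefs, and define $K(v)$ on $[b,\infty)$ as $v$ minus the resulting payoff. Condition (8) holds for these bundles.

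The value $b$ can buy a cheapest bundle, so $K(b)\le C_{k_1}$. The average fee $\mathbb E[K\mid v\ge b]$ is at least $C_{k_1}$. It exceeds $K(b)$ by at most $r(k_1)\,\mathbb E[v-b\mid v\ge b]\le r(k_1)/b\le\delta/6$. Therefore
$$C_{k_1}-\delta/6\le K(b)\le C_{k_1},\qquad\mathbb E[K\mid v\ge b]\le C_{k_1}+\delta/6.$$
A bundle containing $i$ costs at least $C_{k_1}+c-\delta$. If a share $d$ of these firms buys from $i$, then $(c-\delta)d\le\delta/6$, and so $cd\le7\delta/6$. The deviator earns at most $(7\delta/6)[1-\Phi(b)]=o(\delta)$ from values above $b$.

*Step 3: Classes below $b$.* Set $\tau_{k_1}=b$ and proceed downward through $k=k_1-1,k_1-2,\dots$. Extend $K$ to the left of $\tau_{k+1}$ with slope $r(k)$. If $r(k)\,g(\tau_{k+1})\le\delta$, set $\tau_k=-\infty$ and stop. Otherwise define $\tau_k$ by $K(\tau_k)=C_k$. Firms in $(\tau_k,\tau_{k+1})$ will buy $k$ ratings.

While $k\ge\eta n/16$, we have $r(k)=(1+o(1))r_\infty$. The bounded classes then have width $(1+o(1))h$, except the first, whose width lies between $(5/6-o(1))h$ and $h$. Since $g(t)\sim1/|t|$, the procedure stops at $\tau_{k+1}=-(1+o(1))/h$. This takes $(8-\eta+o(1))/h^2=(1-\eta/8+o(1))n$ steps, so it does stop while $k\ge\eta n/16$.

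In every class below $b$, the value of $K$ at the class mean lies in $[C_k,C_k+\delta]$. For the last class, this follows from the stopping rule.

*Step 4: Assignment of bundles.* Divide the classes into cells as follows.

- On the path, or if $c\ge\delta$, each class is one cell and uses the first family in (7). On the path, no certifier is excluded from this family.
- If $\delta/8<c<\delta$, each class is one cell and uses the second family, with one exception. In a class contained in $[-n^{1/4},n^{1/4}]$, the top fraction $\theta=\min\{(2-\eta)c/\delta,\ 9/10\}$ of the interval forms a separate cell and uses the first family.

In these central classes, the density is constant up to a factor $1+o(1)$. The value of $K$ at the mean of the top cell is thus $k\delta+c-(1/2+o(1))\theta\delta$, which lies in $[k\delta,(k+1)\delta]$. In every cell, then, the value of $K$ at the cell mean $m$ lies in the range of the assigned costs.

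Each bounded cell has length between $h/20$ and $h$ and lies in $[-2/h,7/h]$, so its density varies by a bounded factor. On the unbounded cell, $(\tau_{k+1}-v)/h$ converges to a unit exponential variable, with uniformly exponential tails. Hence $\mathbb E[(v-m)^+\mid\text{cell}]$ is at least a constant multiple of $h$ in every cell.

Adjacent costs in (7) correspond, through the affine function $K$, to means at most $h/J=o(h)$ apart. By Lemma 6, each cell can be divided into at most two groups such that $K$ at each group's mean equals an assigned cost. Let each group randomize uniformly over the bundles in its family with that cost.

After an unused bundle of size $k<k_1$, let investors believe $v=\tau_k$, taking $\tau_k=-\infty$ for sizes below the last class. Since $K(\tau_k)=C_k$ at finite thresholds, (8) holds for all bundles.

*Step 5: Profits.* A deviator with $c\le\delta/8$ earns at most $\delta/8$, and one with $c\ge\delta$ earns $o(\delta)$. For intermediate fees, demand is at most $1-\theta+o(1)$, and
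$$c(1-\theta)\le\max\Big\{c-\frac{(2-\eta)c^2}{\delta},\ \frac{\delta}{10}\Big\}\le\frac{\delta}{8-4\eta}.$$
So no deviation earns more than $\delta/(8-4\eta)+o(\delta)$.

On the path, $K(b)=(1+o(1))n\delta=(8+o(1))\,r_\infty/h$ and $K(b)-K(0)=(r_\infty+o(1))\,b$. As $K$ is 1-Lipschitz,
$$\Pi_n=K(0)+O(1)=(1+\eta+o(1))\,r_\infty/h=(1+\eta+o(1))\,r_\infty\sqrt{n/8}.$$
Fees paid to premium certifiers, or by firms above $b$, total $o(1/h)$. The ordinary certifiers share the rest equally, so each earns at least $(1+\eta+o(1))\,\delta/8$.

In a central class, the mean is asymptotically at the midpoint. Its firms therefore buy $(1/2+o(1))J$ of the $2J$ premium ratings, and each premium certifier earns at least $(1/4+o(1))\,\delta$.

Because $1/(8-4\eta)<(1+\eta)/8<1/4$, no deviation is profitable for large $n$. Letting $\eta$ tend to zero sufficiently slowly with $n$ completes the proof. ∎

**Proof of Proposition 3.** Suppose $\Pi_n$ is bounded along a subsequence. Let the least profitable certifier $i$ deviate to $(1,c)$, for a fixed $c>0$. Its expected demand is at most $\Pi_n/(nc)\to0$. So, for any fixed $q>0$, with probability tending to one over the rivals' offers,
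$$\text{some continuation after the deviation gives }i\text{ a demand of at most }q/4. \tag{9}$$

*Lower bound.* We may assume $r_\infty>0$ and work along a subsequence on which $\Pi_n$ is bounded. Fix $\mu<a<a'<\overline v$ and let $q=F(a')-F(a)$. Take $c=r_\infty\gamma$ with $\gamma\le q/4$.

In the continuation in (9), a mass at least $3q/4$ of values in $[a,a']$ refuses $i$. By the first inequality in (2), those whose ceiling exceeds $a'+1$ have mass at most $\gamma$. Each class contains at most $2\gamma\bar f$ of the rest. So $[a,a'+1]$ contains at least $q/(4\gamma\bar f)$ ceilings.

For small $\gamma$, Lemma 4 applies with $p=1$ and a number $e$ that is independent of $n$ and tends to zero with $\gamma$. Fees are nonnegative when (9) fails, so
$$\liminf\Pi_n\ge r_\infty\big[\mathbb E\min\{v,a\}-\Lambda(e)-3e\big].$$
Letting $\gamma\to0$ and then $a\to\overline v$ gives $\liminf\Pi_n\ge r_\infty(\mu-\underline v)$. If $\underline v=-\infty$, this shows that no bounded subsequence exists.

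*Upper bound.* Let $\underline v>-\infty$. Every firm obtains at least $\underline v$, so total fees never exceed $\mu-\underline v$. Fix $\eta>0$ and a positive integer $\kappa$. Let $q=F(\underline v+\eta)$, and take $c$ small enough that $2\kappa\bar fc/r(\kappa+1)\le q/4$.

In the continuation in (9), let $A$ be the event that the firm refuses $i$ and buys precision at least $\kappa$. By (2), the firms that refuse $i$ and buy less have mass at most $q/4$. So $\Pr(A,\ v\le\underline v+\eta)\ge q/2$.

For a firm that buys $S$, put $G=r(w_S)(\mathbb E[P_S\mid v]-v)^+$. Since $u_S(v)\ge\underline v$, we have $c_S\le v-\underline v+G$. Moreover,
$$\mathbb E[G\mathbf 1_A]\le\xi:=\min\{r(\kappa)(\mu-\underline v),\ c/r_\infty\},$$
with $c/0=\infty$. The first bound holds because $v$ and $P_S$ are both at least $\underline v$, and $P_S$ has overall mean $\mu$. The second follows from (2), because $P_S$ does not exceed the ceiling of its class.

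Some bundle of rival ratings therefore has precision at least $\kappa$ and costs at most $\eta+2\xi/q$. This bundle is also available when $i$ does not deviate. It gives each firm at least $v-r(\kappa)(v-\underline v)-\eta-2\xi/q$. Total fees equal $\mu$ minus the firm's expected payoff, so
$$\limsup\Pi_n\le r(\kappa)(\mu-\underline v)+\eta+2\xi/q.$$
Let $c\to0$ and then $\kappa\to\infty$, which sends $\xi$ to zero whether or not $r_\infty>0$. Finally, let $\eta\to0$. ∎

**Proof of Proposition 4.** Suppose an interval of length $\ell>0$ in $[a,\infty)$ contains $M+3$ ceilings, with $M\ge1$. Lemma 3 with $p=1$ gives $n\ell/M\ge c_T/\rho\ge a-\Lambda(\ell/M)$, so $\ell/M\ge e_n$. Any such interval thus contains at most $\ell/e_n+3$ ceilings.

The sets $\{f>z\}$ are intervals whose lengths integrate to one over $z\in(0,\bar f)$. Hence, for every $y$,
$$\sum_{\text{ceilings }t\ge a}f(t-y)\le1/e_n+3\bar f.$$
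Let a certifier offer $(1,r(n)\gamma)$. Classes with ceilings below $a$ have total mass at most $F(a)$. By (2), its demand is at least $1-F(a)-2\gamma(1/e_n+3\bar f)$. Optimizing over $\gamma$ gives the stated profit.

For the standard normal, take $a=0$. Suppose $ne+\Lambda(e)\ge0$, and let $g(t)=e$. If $t>0$, then $e>g(0)=\sqrt{2/\pi}$. If $t\le0$, then (4) gives $ne^2\ge\lambda'(-t)\ge2/\pi$. So $e_n\ge\sqrt{2/(\pi n)}$, and each certifier earns at least
$$\frac{r(n)}{32\sqrt{\pi/2}\,(\sqrt n+3/\pi)}\ge\frac{r(n)}{80\sqrt n}.$$
Rescaling by $\sigma$ and summing over certifiers completes the proof. ∎
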